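\documentclass[a4paper,twoside]{article}
\usepackage{amsmath,amssymb}

\newcommand{\fR}{\mathbb{R}}
\newcommand{\fC}{\mathbb{C}}
\newcommand{\fZ}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tom}{\tilde{\omega}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Fix}{\operatorname{Fix}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}[remark]{Example}

\title{Hamiltonian Normal Forms of Reversible Systems:\\ a Sharp Dimension Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We determine, in every dimension and for every type of involution, whether a
generic reversible vector field is formally Hamiltonian near a symmetric
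equilibrium. With $n$ pairs of nonzero eigenvalues and $s$ zero eigenvalues
this is so precisely when $n\le s+\frac12(3+\sqrt{8s+1})$. Allowing a change
of time replaces $s$ by $s+1$. In particular generic nondegenerate equilibria
are formally Hamiltonian after a change of time up to dimension eight. In
dimension ten there are finitely many obstructions, and from dimension twelve
on there are infinitely many. The construction preserves convergence, and it
yields smooth Hamiltonian structures at hyperbolic equilibria and analytic
ones at saddle-centres and saddle-foci in $\fR^4$.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}
Let $V$ be a real vector space of dimension $2n+s$, with a linear involution
$R$ whose fixed space has dimension $n+s$. Let $X$ be a vector field on $V$
which vanishes at the origin and is \emph{reversible}, $X(Rv)=-RX(v)$. We call
$X$ \emph{Hamiltonian} if in some local coordinates $(q,p,c)$ it reads
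\begin{equation}\label{eq:ham}
\dot q=\partial H/\partial p,\qquad \dot p=-\partial H/\partial q,\qquad \dot c=0,
\end{equation}
that is, if it is Hamiltonian for some Poisson structure of constant rank. We
call $X$ \emph{orbitally Hamiltonian} if $fX$ is Hamiltonian for some function
$f$ with $f(0)>0$. Neither the Poisson structure nor $H$ is prescribed. Both
notions make sense for formal, smooth and analytic vector fields. We consider
two questions.
\begin{itemize}\itemsep 0pt
\item[i)] For which $n$ and $s$ is a generic $X$ formally Hamiltonian, or
formally orbitally Hamiltonian?
\item[ii)] When can the formal structure be realized smoothly or analytically?
\end{itemize}

\subsection*{Setting and Motivation}
Reversible and Hamiltonian systems have the same eigenvalue configurations,
similar families of periodic orbits and parallel KAM theories, see Devaney
\cite{dev} and Sevryuk \cite{sev}. Arnol'd asked for a theory behind this
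parallel \cite[Problem 1984-23]{arn}. The simplest explanation would be that a
reversible system is a Hamiltonian one written in other coordinates.

\begin{example}{\rm
For generic linear systems this is the case. Hoveijn, Lamb \& Roberts
\cite{hlr} classify reversible and infinitesimally symplectic maps by a common
method, as types 2 and 8 of their tables. For simple nonzero eigenvalues the
two lists differ only in that an imaginary pair of a symplectic map carries a
\emph{sign}, while that of a reversible map does not. \hfill$\rhd$}
\end{example}

\begin{example}{\rm
At an elliptic equilibrium with rationally independent frequencies a
reversible vector field on $\fC^n$ has the formal normal form
$\dot x_j=\ii\,\omega_j(I)x_j$, where $I_j=|x_j|^2$ and $\omega$ is an
arbitrary real series. In the Birkhoff normal form of a Hamiltonian system
$\omega$ is a gradient. So one has to turn $\omega$ into a gradient by a
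change of the variables $I$. The difficulty is that this change must preserve
each hyperplane $I_j=0$. \hfill$\rhd$}
\end{example}

Earlier work concerns $s=0$ and mostly $n\le2$. The non-semi-simple $1:1$
resonance in $\fR^4$ was studied by van der Meer, Sanders \& Vanderbauwhede
\cite{msv}. Martins \& Teixeira \cite{mt} and Lamb, Lima, Martins, Teixeira \&
Yang \cite{llmty} proved that generic non-resonant equilibria in $\fR^4$ are
formally Hamiltonian, and \cite{llmty} also treats resonances up to a change
of time. Nascimento \cite{nas} proves analytic conjugacy in the plane and
records the analytic problem as open in higher dimensions. The related
Hamiltonization problem of nonholonomic mechanics is discussed by Bolsinov,
Borisov \& Mamaev \cite{bbm}.

The closest work in higher dimensions is by Martins \cite{mar}. He assumes
that the $3$-jet is already Hamiltonian, and his Theorem A (we refer to the
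arXiv version) states that $X$ is then generically formally orbitally
Hamiltonian, for every $n$. We show that this statement fails for $n\ge5$. As
the argument in \cite{mar} does not depend on $n$, we make no use of it for
small $n$ either.

\begin{remark}{\rm
The linear part $L$ of $X$ has at least $s$ zero eigenvalues, and the others
come in pairs $\pm\nu_1,\ldots,\pm\nu_n$. \emph{We assume throughout that the
$\nu_j$ are linearly independent over $\mathbb{Q}$}, which is true for almost
every reversible $L$. They may be real, imaginary or complex. Involutions with
$\dim\Fix(R)<\frac12\dim V$ need not be considered, because a generic
reversible field then has no equilibria in $\Fix(R)$. \hfill$\rhd$}
\end{remark}

\subsection*{Main Results}
The main results are Theorems \ref{the:threshold}, \ref{the:real} and
\ref{the:obs}. For each $L$, the word `generic' refers to an open dense set of
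$3$-jets of full measure, specified in Definition \ref{def:gen}. Put
\[
n_*(r)=r+\Big\lfloor\frac{3+\sqrt{8r+1}}{2}\Big\rfloor ,
\]
so that $n_*(r)=2,4,5,7,8,9,11$ for $r=0,\ldots,6$.

\medskip\noindent\textbf{Threshold Theorem}\\
\emph{A generic reversible vector field is formally Hamiltonian if and only if
$n\le n_*(s)$. It is formally orbitally Hamiltonian if and only if
$n\le n_*(s+1)$.}

\medskip
For $s=0$ the two thresholds are dimension four and dimension eight. In these
two dimensions the cubic terms of a reversible system determine the symplectic
signs which its linear part lacks, see Example \ref{ex:signs}.

\medskip\noindent\textbf{Realization Theorem}\\
\emph{Up to the threshold the Hamiltonian structure of a generic field is
smooth if the equilibrium is hyperbolic, and analytic if the normalizing
transformation converges. Generic analytic reversible saddle-centres and
saddle-foci in $\fR^4$ are analytically Hamiltonian.}

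\medskip\noindent\textbf{Obstruction Theorem}\\
\emph{Let $s=0$, let the eigenvalues be real or imaginary, and let the $3$-jet
be generic among Hamiltonian ones. In dimension ten a finite jet, but not the
$3$-jet, decides whether $X$ is formally orbitally Hamiltonian. From dimension
twelve on no finite jet does.}

\medskip
The threshold comes from asking when $n$ bivectors in a certain space are
linearly dependent. The main point is that nothing else obstructs. We prove
this by correcting an approximate solution along the intersections of the
hyperplanes $I_j=0$, from the smallest to the largest. Only finitely many
corrections are needed, which is why convergence is preserved.

\subsection*{Organization}
Section \ref{sec:nf} recalls the reversible normal form. In Section
\ref{sec:grad} the problem is reduced to a gradient equation, and this
equation is solved. The theorems are proved in Section \ref{sec:main},
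together with some examples, and Section \ref{sec:gens} lists what is left
open. The appendix contains a classical convergence argument.

\section{Normal Forms of Reversible Vector Fields}\label{sec:nf}
The material in this section is standard, see for example Gaeta \cite{gae}.

\subsection{Linear Part}
Let $\kappa_j=\ii$ if $\nu_j$ is imaginary and $\kappa_j=1$ otherwise, and put
$\lambda_j=\nu_j/\kappa_j$. Choose the signs of the $\nu_j$ so that
$\bar\lambda_j=\lambda_{j'}$ for an involution $j\mapsto j'$. Here $j'=j$
unless $\nu_j$ belongs to a complex quadruple. There are complex linear
coordinates $x_j,y_j$, $1\le j\le n$, and real ones $z_1,\ldots,z_s$, such
that $R$ exchanges $x_j$ with $y_j$ and fixes $z$, and
\[
L=\sum_j\lambda_jE_j,\qquad
E_j=\kappa_j\Big(x_j\frac{\partial}{\partial x_j}-y_j\frac{\partial}{\partial y_j}\Big).
\]
We can arrange that $\bar x_j=y_j$ if $\kappa_j=\ii$ and $\bar x_j=x_{j'}$
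otherwise. With $I_j=x_jy_j$ we then have $\bar I_j=I_{j'}$ and
$\bar E_j=E_{j'}$.

A series in $(I,z)$ is conjugated by conjugating its coefficients and
exchanging each $I_j$ with $I_{j'}$. A scalar series is \emph{real} if it
equals its conjugate, and a vector $(g_1,\ldots,g_n)$ indexed by the pairs of
eigenvalues is real if $\bar g_j=g_{j'}$. Without complex quadruples this is
the usual meaning. The monomial $x^\alpha y^\beta z^\gamma$ has \emph{weight}
$\alpha-\beta\in\fZ^n$, and we give $dx_j$, $dy_j$, $dz_a$ the weights of
$x_j$, $y_j$, $z_a$. The series of weight zero are the series in $(I,z)$.

\subsection{Nonlinear Terms}
\begin{lemma}\label{lem:nf}
A real formal transformation $\varphi$ commuting with $R$ takes $X$ to
\begin{equation}\label{eq:nf}
\sum_j\omega_j(I,z)E_j,\qquad \omega \mbox{ real},\quad \omega(0)=\lambda .
\end{equation}
The $N$-jet of (\ref{eq:nf}) is a polynomial function of the $N$-jet of $X$.
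\end{lemma}

\noindent\textbf{Proof.} Write $X=L+F$ and $\varphi=\mathrm{id}+\psi$, and let
$L+G$ be the new vector field. The equation to be solved is
\begin{equation}\label{eq:hom}
D\psi\cdot L-L\psi+G=F\circ\varphi-D\psi\cdot G .
\end{equation}
The operator $\psi\mapsto D\psi\cdot L-L\psi$ is diagonal on monomials. Its
kernel consists of the \emph{resonant} terms, those which commute with all
$E_j$. Degree by degree there is a unique solution in which $G$ is resonant
and $\psi$ has no resonant terms. By uniqueness the solution is real,
$\varphi$ commutes with $R$ and $G$ is reversible. A resonant field is a
combination of $x_j\partial_{x_j}$, $y_j\partial_{y_j}$ and $\partial_{z_a}$
with coefficients in $(I,z)$. Reversibility makes the first two coefficients
opposite and the third zero. \hfill$\Box$

\medskip
We treat our two problems together. In the \emph{conjugacy problem} put $r=s$
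and $\tom=\omega$. In the \emph{orbital problem} put $r=s+1$, introduce a new
variable $z_{s+1}$ and put $\tom=(1+z_{s+1})\,\omega$. The \emph{twist data}
of $X$ are the matrices
\[
A=\frac{\partial\tom}{\partial I}(0)\in\fC^{n\times n},\qquad
B=\frac{\partial\tom}{\partial z}(0)\in\fC^{n\times r}.
\]
They depend on the $3$-jet of $X$ only. In the orbital problem the last column
of $B$ is $\lambda$. All other entries can be prescribed freely, subject to
reality. We write $a_j$ for the columns of $A$, $a_{jl}$ for its entries and
$e_j$ for the unit vectors of $\fC^n$.

\section{The Gradient Equation}\label{sec:grad}

\subsection{Reduction}
\begin{definition}
A {\rm triple} $(H,\iota,Z)$ consists of real series in
$(P,c)\in\fC^n\times\fC^r$, with values in $\fC$, $\fC^n$ and $\fC^r$, such that
\[
\iota_j=P_ju_j(P,c),\qquad u_j(0)\ne0,\qquad Z(0,c)=c .
\]
Its {\rm defect} is $\Delta=\nabla_PH-\tom(\iota,Z)$.
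\end{definition}
Here $P$ is conjugated like $I$, and $c$ like $z$.

\begin{lemma}\label{lem:red}
\textbf{\emph{(Reduction Lemma)}}\\
Let $X$ be the vector field (\ref{eq:nf}). In the orbital problem read
`orbitally Hamiltonian' for `Hamiltonian'.
\begin{enumerate}\itemsep 0pt
\item[a)] If some triple has defect zero then $X$ is formally Hamiltonian, with
$R$ anti-symplectic and preserving $H$ and $c$. If the triple converges, so do
the coordinates, the Hamiltonian and the change of time.
\item[b)] If $X$ is formally Hamiltonian then there are real series
$H,\iota,Z$ in $P$ alone, with $\iota_j=P_ju_j$, $u_j(0)\neq0$ and $Z(0)=0$,
such that
\begin{equation}\label{eq:grad}
\nabla H=\tom(\iota,Z).
\end{equation}
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof.} a) In the orbital problem first set $c_{s+1}=0$ and
$f=1+Z_{s+1}$. In the conjugacy problem set $f=1$. In both cases
$f\,\omega(\iota,Z_1,\ldots,Z_s)=\nabla_PH$. Let $\sigma_j$ be the sign of
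$u_j(0)$ if $j'=j$, and let $\sigma_j=1$ otherwise. Choose square roots
$\rho_j=(\sigma_ju_j)^{1/2}$ with $\bar\rho_j=\rho_{j'}$. Then
\[
x_j=\rho_j\tilde x_j,\qquad y_j=\rho_j\tilde y_j,\qquad z_a=Z_a,
\qquad\mbox{where } P_j=\sigma_j\tilde x_j\tilde y_j,
\]
defines real coordinates $(\tilde x,\tilde y,c)$ in which $R$ and the $E_j$
keep their form, and $I_j=\iota_j$. So $fX=\sum_j(\partial H/\partial P_j)E_j$.
The real symplectic form
$\Omega=\sum_j\sigma_j\kappa_j^{-1}d\tilde x_j\wedge d\tilde y_j$ satisfies
$i_{E_j}\Omega=dP_j$ and $R^*\Omega=-\Omega$. This proves a).

b) Let $fX$ have the form (\ref{eq:ham}), with any number of variables $c$,
and normalize $f(0)=1$. With $g=1/f$ and $\Omega=\sum dq\wedge dp$ we have
\begin{equation}\label{eq:iX}
i_X\Omega=g\,dH+\sum_ah_a\,dc_a
\end{equation}
for some series $h_a$. On series of weight $\mu\ne0$ the field $X$ acts as
multiplication by the unit $\sum\mu_j\kappa_j\omega_j$. So all first
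integrals, in particular $H$ and the $c_a$, have weight zero. Hence
(\ref{eq:iX}) remains true when $\Omega$, $g$ and $h_a$ are replaced by their
parts $\Omega_0$, $g_0$ and $h_{a0}$ of weight zero.

The form $\Omega_0$ is closed, so $\Omega_0=d\theta$ with $\theta$ real and of
weight zero. Cartan's formula gives $i_{E_j}\Omega_0=dP_j$ with
$P_j=-\theta(E_j)$. This series has weight zero and vanishes where
$x_j=y_j=0$. Therefore $P_j=I_jv_j(I,z)$, and $v_j(0)$ is $\kappa_j$ times the
coefficient of $dx_j\wedge dy_j$ in $\Omega(0)$. That coefficient is nonzero.
Indeed $L$ is infinitesimally symplectic on the tangent space of the leaf
$c=0$, which contains $\im L$, so the eigenvector for $\nu_j$ pairs
nontrivially with the one for $-\nu_j$. We obtain the identity
\[
\sum_j\omega_j\,dP_j=g_0\,dH+\sum_ah_{a0}\,dc_a
\]
in the variables $(I,z)$. The differentials $dc_a(0)$ are independent
combinations of the $dz_a$, so $\{c=0\}$ contains a real formal submanifold
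$z=\zeta(I)$. On it the $P_j$ are coordinates, $I_j=P_ju_j(P)$ with
$u_j(0)=1/v_j(0)$, and $\nabla H=g_0^{-1}\omega$. This is (\ref{eq:grad}),
with $Z_{s+1}=g_0^{-1}-1$ in the orbital problem. \hfill$\Box$

\subsection{The First Obstruction}
Put $t_j=u_j(0)$ and $\Gamma=DZ(0)$. The linear terms of (\ref{eq:grad}) say that
\begin{equation}\label{eq:sym}
A\diag(t)+B\Gamma\quad\mbox{is symmetric.}
\end{equation}
Let $b_j$ be the image of $a_j\wedge e_j$ in $\Lambda^2(\fC^n/\im B)$. The
skew parts of the matrices $B\Gamma$ fill the subspace $\im B\wedge\fC^n$,
which is the kernel of $\Lambda^2\fC^n\to\Lambda^2(\fC^n/\im B)$. So for given
$t$ there is a $\Gamma$ satisfying (\ref{eq:sym}) if and only if
\begin{equation}\label{eq:rel}
\sum_jt_jb_j=0 .
\end{equation}
Put $k=\max(n-r,0)$ and $d=\binom k2$. For $k\geq1$ the inequality $d<n$ reads
$(k-1)(k-2)\le2r$. Hence for all $n\ge1$
\begin{equation}\label{eq:count}
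d<n\iff n\le n_*(r).
\end{equation}
We impose the following condition.
\begin{itemize}
\item[(G1)] $B$ has maximal rank, and any $\min(n,d)$ of the $b_j$ are linearly
independent.
\end{itemize}

\begin{lemma}\label{lem:first}
Condition {\rm (G1)} defines a nonempty Zariski open set of pairs $(A,B)$.
Under this condition (\ref{eq:sym}) has no solution with $t\ne0$ if
$n>n_*(r)$. If $n\le n_*(r)$ and $(A,B)$ is real, it has a real solution with
all $t_j\neq0$.
\end{lemma}

\noindent\textbf{Proof.} Openness is clear. Any $n$ pairs of vectors in
$\fC^k$ whose second members span $\fC^k$ occur as the images of the pairs
$(a_j,e_j)$ in $\fC^n/\im B\cong\fC^k$. Decomposable bivectors span
$\Lambda^2\fC^k$, so generic pairs satisfy (G1). If $n\le d$ the $b_j$ are
independent. If $n>d$ each $b_j$ is a combination of the others, so a generic
solution of (\ref{eq:rel}) has all $t_j\ne0$. The solutions $(t,\Gamma)$ of
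(\ref{eq:sym}) form a linear space which is invariant under conjugation, and
the real ones are Zariski dense in it. \hfill$\Box$

\subsection{Faces}
For $S\subseteq\{1,\ldots,n\}$ the subspace on which $P_j=0$ for all $j\in S$
is called a \emph{face}. Let $\cP_m$ be the space of complex homogeneous
polynomials of degree $m$ in the variables $P_j$, $j\in S$. Corrections of
order $m$ along the face are governed by the linear map
\[
\Lambda_{S,m}(\Phi,U,Y)=\sum_{j\in S}\frac{\partial\Phi}{\partial P_j}\,e_j-AU-BY
\ \in\ \cP_m^n .
\]
Here $\Phi\in\cP_{m+1}$, $Y\in\cP_m^r$ and $U\in\cP_m^n$, and $U_j$ is
required to be divisible by $P_j$ for $j\in S$.

\begin{lemma}\label{lem:face}
\textbf{\emph{(Face Lemma)}}\\
If $|S|\le n_*(r)$ then there is a pair $(A,B)$, with $A$ symmetric, for which
$\Lambda_{S,m}$ is onto for all $m\ge0$.
\end{lemma}

\noindent\textbf{Proof.} Identify the dual of $\cP_m$ with the homogeneous
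polynomials of degree $m$ in variables $\eta_j$, $j\in S$, where $\eta_j$ acts
as $\partial/\partial P_j$. The transpose of $\partial/\partial P_j$ is
multiplication by $\eta_j$, and the transpose of multiplication by $P_j$ is
$\partial/\partial\eta_j$. So $g=(g_1,\ldots,g_n)$ annihilates the image of
$\Lambda_{S,m}$ if and only if
\begin{equation}\label{eq:dual}
\sum_{j\in S}\eta_jg_j=0,\quad B^Tg=0,\quad
\frac{\partial(a_j\cdot g)}{\partial\eta_j}=0\ \ (j\in S),\quad
a_j\cdot g=0\ \ (j\notin S).
\end{equation}
We must choose $(A,B)$ so that (\ref{eq:dual}) has no nonzero solution. For
$j\notin S$ take $a_j=e_j$, which forces $g_j=0$. This reduces the problem to
the case $S=\{1,\ldots,n\}$ with $n\le n_*(r)$. If $n\le r$ take $B$ of rank
$n$. So let $k=n-r\ge1$. By (\ref{eq:count}) we have $n\geq\binom k2+1$.

\emph{Choice of $A$ and $B$.} Let $f_1,\ldots,f_k$ be the standard basis of
$\fC^k$. Choose $a,\varepsilon\in\fC^k$ such that the last coordinate of
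$\varepsilon$ is nonzero and
\[
a\wedge\varepsilon=\sum_{\alpha<\beta}\gamma_{\alpha\beta}\,f_\alpha\wedge f_\beta
\qquad\mbox{with all }\gamma_{\alpha\beta}\ne0 .
\]
Form $n$ pairs $(\hat a_j,\varepsilon_j)$ by taking
$(\gamma_{\alpha\beta}f_\beta,f_\alpha)$ for each $\alpha<\beta$, then
$(a,\varepsilon)$, and $(0,0)$ for the remaining indices. The $\varepsilon_j$
span $\fC^k$, and $\sum\hat a_j\wedge\varepsilon_j=0$. Let $\pi$ and $\pi'$ be
the $k\times n$ matrices with columns $\varepsilon_j$ and $\hat a_j$. Then
$\pi$ has a right inverse $\rho$, and $\pi'\pi^T$ is symmetric. Hence
\[
A=\rho\pi'+(\rho\pi')^T-\rho\pi'\pi^T\rho^T
\]
is symmetric and $\pi A=\pi'$. Let the columns of $B$ be a basis of $\ker\pi$.

\emph{Absence of solutions.} The equation $B^Tg=0$ means that $g=\pi^Th$. The
other equations in (\ref{eq:dual}) become
\[
(\pi\eta)\cdot h=0,\qquad \partial(\hat a_j\cdot h)/\partial\eta_j=0 .
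\]
Suppose that $h$ is a nonzero homogeneous solution of least degree. The
derivative of $h$ along any vector in $\ker\pi$ is again a solution, so it
vanishes. Thus $h$ is a polynomial in $\xi=\pi\eta$, and
$\partial/\partial\eta_j$ is the derivative along $\varepsilon_j$. We get
\[
\sum_\beta\xi_\beta h_\beta=0,\qquad
\partial h_\beta/\partial\xi_\alpha=0\quad(\alpha<\beta).
\]
Let $\beta$ be the least index with $h_\beta\ne0$. Then
$\xi_\beta h_\beta=-\sum_{\beta'>\beta}\xi_{\beta'}h_{\beta'}$ is independent
of $\xi_\beta$, which is absurd. \hfill$\Box$

\medskip
Only finitely many of these maps will be used. Put $N_0=1$ and
$N_{\ell+1}=2N_\ell^2$.
\begin{itemize}
\item[(G2)] $\Lambda_{S,m}$ is onto whenever $|S|\le n_*(r)$ and $m<N_{|S|}$.
\end{itemize}

\begin{definition}\label{def:gen}
The vector field $X$ is {\rm generic}, for the conjugacy or for the orbital
problem, if its twist data lie in the set $\cU$ defined by {\rm (G1)} and
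{\rm (G2)}.
\end{definition}
By Lemmas \ref{lem:first} and \ref{lem:face} the set $\cU$ is nonempty and
Zariski open. Each of its defining conditions is unchanged if a column of $A$,
or a row of $(A|B)$, is multiplied by a nonzero constant. For (G2) one sees
this by rescaling $U_j$ or $P_j$. Since all $\lambda_j\ne0$, it follows that
$\cU$ meets the subspace on which the last column of $B$ is $\lambda$.
Consequently, in both problems and for every $L$, the $3$-jets of non-generic
fields form a proper algebraic subset.

\subsection{Reconstruction}
Let $\gp_S$ be the ideal generated by the $P_j$ with $j\in S$. We say that a
defect has \emph{order $N$ in codimension $\ell$} if its components lie in
$\gp_S^N$ for all $S$ with $|S|=\ell$. Order $0$ is no condition. Since
$\gp_\emptyset=0$, order $1$ in codimension $0$ means that $\Delta=0$.

\begin{lemma}\label{lem:step}
Suppose that $\Lambda_{S,m}$ is onto for all $S$ with $|S|=\ell$, and that the
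defect $\Delta$ of a triple has order $m$ in codimension $\ell$. Assume one of
the following.
\begin{enumerate}\itemsep 0pt
\item[a)] $\ell<n$, and $\Delta$ has order $K+m$ in codimension $\ell+1$, where
$K\ge m+2$.
\item[b)] $\ell=n$, $m\ge1$, and $\Delta$ has no linear terms in $(P,c)$.
\end{enumerate}
Then there is a triple whose defect has order $m+1$ in codimension $\ell$ and,
in case a), order $K-1$ in codimension $\ell+1$. It converges if $\tom$ and the
given triple converge.
\end{lemma}

\noindent\textbf{Proof.} Fix $S$ with $|S|=\ell$. Let $w$ denote the
coordinates along the face, that is $c$ and the $P_j$ with $j\notin S$, and
put $\Pi_S=\prod_{j\notin S}P_j$. Modulo $\gp_S^{m+1}$ the defect is an
element $\Delta_S$ of $\cP_m^n$ whose coefficients are series in $w$. In case
a) we have $\Delta\in\gp_{S\cup\{j\}}^{K+m}$ for every $j\notin S$, so these
coefficients are divisible by $\Pi_S^K$.

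\emph{Correction along one face.} Add to $(H,\iota,Z)$ an element $(\Phi,U,Y)$
of the domain of $\Lambda_{S,m}$, with coefficients depending on $w$. For
$j\notin S$ we have $\partial\Phi/\partial P_j\in\gp_S^{m+1}$. Let
$\iota^0(w)$ and $Z^0(w)$ be the restrictions of $\iota$ and $Z$ to the face.
Modulo $\gp_S^{m+1}$ the new defect is
\[
\Delta_S+\sum_{j\in S}\frac{\partial\Phi}{\partial P_j}\,e_j-
\begin{cases}
D\tom(\iota^0,Z^0)(U,Y) & \mbox{if } m\ge1,\\
\tom(\iota^0+U,Z^0+Y)-\tom(\iota^0,Z^0) & \mbox{if } m=0 .
\end{cases}
\]
Setting this equal to zero gives finitely many equations for the coefficients
of $(\Phi,U,Y)$, with parameter $w$ and without derivatives in $w$. Their
linearization at the origin is $\Lambda_{S,m}$. Restrict $(\Phi,U,Y)$ to the
Hermitian orthogonal complement of $\ker\Lambda_{S,m}$, the monomials being
orthonormal. For $m\ge1$ the equations are linear and now have a unique
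solution. For $m=0$ we are in case a), so $\Delta_S$ vanishes at $w=0$, and the
implicit function theorem gives a unique solution vanishing at $w=0$. In both
cases the solution is a function of $(\Delta_S,w)$ which is zero for
$\Delta_S=0$. Its coefficients therefore lie in the ideal generated by those
of $\Delta_S$. Convergence is preserved.

\emph{All faces together.} Add the corrections for all $S$ with $|S|=\ell$. By
uniqueness, conjugation takes the correction for $S$ to the correction for
$\{j':j\in S\}$, so the sum is real.

In case b) there is only one face. Here $Y$ vanishes at $P=0$, and $U$ has no
linear terms in $(P,c)$. So we again have a triple, and we are done.

In case a) the correction for $S$ is divisible by $\Pi_S^K$ with $K\ge2$. Thus
$U_j$ is divisible by $P_j$ for $j\notin S$ as well, the numbers $u_j(0)$ do
not change, and $Y$ vanishes at $P=0$. So we again have a triple. Moreover $U$,
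$Y$ and $\nabla_P\Phi$ are divisible by $\Pi_S^{K-1}$. Hence this correction
changes the defect by an element of $\gp_T^{K-1}$, for every
$T\not\subseteq S$. Taking $|T|=\ell+1$ gives order $K-1$ in codimension
$\ell+1$. Taking $|T|=\ell$ and using $K-1\ge m+1$ shows that the other
corrections do not affect the defect modulo $\gp_T^{m+1}$, where it vanishes
by the choice of the correction for $T$. \hfill$\Box$

\begin{lemma}\label{lem:recon}
\textbf{\emph{(Reconstruction Lemma)}}\\
Assume {\rm (G2)} and let $1\le\ell\le\min(n,n_*(r)+1)$. If some triple has a
defect of order $N_\ell$ in codimension $\ell$, then some triple has defect
zero. It converges if $\tom$ and the given triple converge.
\end{lemma}

\noindent\textbf{Proof.} Apply Lemma \ref{lem:step}\,a) in codimension $\ell-1$
for $m=0,\ldots,N_{\ell-1}-1$. Step $m$ lowers the order in codimension $\ell$
by $m+1$, and needs that order to be at least $2m+2$ beforehand. This holds
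because
\[
\tfrac12m(m+1)+2m+2\le2(m+1)^2\le2N_{\ell-1}^2=N_\ell .
\]
We obtain order $N_{\ell-1}$ in codimension $\ell-1$. Repeat until the
codimension is zero. \hfill$\Box$

\section{Hamiltonian Normal Forms and Examples}\label{sec:main}

\subsection{The Threshold}
\begin{theorem}\label{the:threshold}
\textbf{\emph{(Threshold Theorem)}}\\
Let $X$ be generic in the sense of Definition \ref{def:gen}.
\begin{enumerate}\itemsep 0pt
\item[a)] $X$ is formally Hamiltonian if and only if $n\le n_*(s)$.
\item[b)] $X$ is formally orbitally Hamiltonian if and only if $n\le n_*(s+1)$.
\end{enumerate}
When the Hamiltonian structure exists it can be chosen so that $R$ is
anti-symplectic and preserves $H$ and $c$.
\end{theorem}

Table \ref{tab:thr} gives the first values. Read in the other direction, the
theorem says that $n$ pairs of eigenvalues need about $n-\sqrt{2n}$ zero
eigenvalues before a generic system becomes formally Hamiltonian.

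\begin{table}[hbt]
\[
\begin{array}{|l|cccccc|}\hline
s&0&1&2&3&4&5\\\hline
\mbox{Hamiltonian}&2&4&5&7&8&9\\
\mbox{orbitally Hamiltonian}&4&5&7&8&9&11\\\hline
\end{array}
\]
\caption{\textit{The largest $n$ for which a generic reversible vector field
on $\fR^{2n+s}$ is formally Hamiltonian, or formally orbitally
Hamiltonian.}\label{tab:thr}}
\end{table}

\noindent\textbf{Proof of Theorem \ref{the:threshold}.} If $n>n_*(r)$ then
(\ref{eq:grad}) has no solution by Lemma \ref{lem:first}, and Lemma
\ref{lem:red}\,b) applies. Let $n\le n_*(r)$. Lemma \ref{lem:first} gives real
$t$ and $\Gamma$, with all $t_j\neq0$, such that $Q=A\diag(t)+B\Gamma$ is
symmetric. Start from the triple
\[
H=\tom(0,c)\cdot P+\tfrac12P^TQP,\qquad \iota_j=t_jP_j,\qquad Z=c+\Gamma P .
\]
Its defect vanishes at $P=0$ and has no linear terms. Lemma
\ref{lem:step}\,b), applied for $m=1,\ldots,N_n-1$, raises the order in
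codimension $n$ to $N_n$. The Reconstruction Lemma then gives a triple with
defect zero, and Lemma \ref{lem:red}\,a) completes the proof. \hfill$\Box$

\begin{example}{\rm \label{ex:signs}
Let $s=0$ and let all eigenvalues be imaginary. Take $n=2$ in the conjugacy
problem or $n=4$ in the orbital problem. Then $d=n-1$, so for generic $X$ the
relation (\ref{eq:rel}) is unique up to a factor. By the proof of Lemma
\ref{lem:red}\,b), any Hamiltonian for $X$ has quadratic part
$\sum\lambda_j|x_j|^2/t_j$ for such a relation $t$. Thus the $3$-jet determines
the symplectic signs $\operatorname{sign}(\lambda_jt_j)$ up to a common
reversal. All patterns occur, since replacing $a_j$ by $-a_j$ reverses $t_j$.
\hfill$\rhd$}
\end{example}

\begin{example}{\rm
For $n\ge5$ the system $\dot x_j=\ii(\lambda_j+|x_{j-1}|^2)x_j$ on $\fC^n$,
with indices modulo $n$, is not orbitally Hamiltonian. Indeed (\ref{eq:rel})
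would make $\sum t_je_{j+1}\wedge e_j$ divisible by $\lambda$, so its exterior
square would vanish. But that square contains $e_1\wedge e_2\wedge e_3\wedge e_4$
with coefficient $2t_1t_3\ne0$. \hfill$\rhd$}
\end{example}

\subsection{Smooth and Analytic Realization}
\begin{theorem}\label{the:real}
\textbf{\emph{(Realization Theorem)}}\\
In a) and b) let $X$ be generic and $n\le n_*(r)$, and in the orbital problem
read `orbitally Hamiltonian' for `Hamiltonian'.
\begin{enumerate}\itemsep 0pt
\item[a)] If $X$ is smooth and $L$ is hyperbolic, then $X$ is smoothly
Hamiltonian.
\item[b)] If $X$ is analytic and the transformation in Lemma \ref{lem:nf}
converges, then $X$ is analytically Hamiltonian.
\item[c)] Let $X$ be an analytic reversible vector field on $\fR^4$ with a
saddle-centre or a saddle-focus, so that $\nu_1/\nu_2\notin\fR$. If the entries
and the determinant of $A$ are nonzero, then $X$ is analytically conjugate to a
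reversible Hamiltonian vector field.
\end{enumerate}
\end{theorem}

\noindent\textbf{Proof.} a) By Borel's lemma there are smooth $f$ and $H$ with
the Taylor series provided by Theorem \ref{the:threshold}. Then $fX$ is
formally conjugate to the Hamiltonian vector field of $H$. By the theorem of
Sternberg and Chen \cite{che}, formally conjugate smooth vector fields with
hyperbolic linear part are smoothly conjugate near the origin.

b) The first triple in the proof of Theorem \ref{the:threshold} converges, and
each of the finitely many later steps preserves convergence.

c) The normalizing transformation converges by Lemma \ref{lem:conv}. So by b)
it suffices to check that $X$ is generic for $n=2$, $r=0$. Condition (G1)
says that $a_{12}a_{21}\ne0$. For (G2) we use (\ref{eq:dual}). If $S=\emptyset$
then $A^Tg=0$, so $g=0$. If $S=\{1\}$ then $g_1=0$ and $a_{22}g_2=0$, and
likewise for $S=\{2\}$. If $S=\{1,2\}$ then $g=(\eta_2h,-\eta_1h)$, and
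$(a_{11}\eta_2-a_{21}\eta_1)h$ is independent of $\eta_1$, so $h=0$.
\hfill$\Box$

\subsection{Beyond the Threshold}
We now take $s=0$ and consider the orbital problem, so that $r=1$ and
$B=\lambda$. Assume that the eigenvalues are real or imaginary, and that $A$ is
symmetric. The $3$-jet of (\ref{eq:nf}) is then Hamiltonian and the first
obstruction vanishes.

\begin{theorem}\label{the:obs}
\textbf{\emph{(Obstruction Theorem)}}\\
Let $A$ lie outside a suitable proper algebraic subset of the symmetric matrices.
\begin{enumerate}\itemsep 0pt
\item[a)] If $n\ge5$ and $X$ is formally orbitally Hamiltonian, then the
quadratic part of $\omega$ lies in a linear subspace, determined by $A$ and
$\lambda$, of codimension at least $1+\frac16n(n-5)(2n+1)$.
\item[b)] If $n=5$ and $X$ has the same $(2N_5-1)$-jet as a formally orbitally
Hamiltonian reversible field, then $X$ is formally orbitally Hamiltonian.
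\item[c)] If $n\ge6$ there are indices $h,l<n$ such that for every $N\geq1$ the
field with $\omega=\lambda+AI+I_n^NI_l\,e_h$ is not formally orbitally
Hamiltonian. It agrees with a Hamiltonian field up to order $2N+2$.
\end{enumerate}
\end{theorem}

Part a) is the reason why Theorem A of \cite{mar} cannot hold for $n\ge5$.

\medskip\noindent\textbf{Proof of Theorem \ref{the:obs}.} We write
(\ref{eq:grad}) as $\nabla H=f\,\omega(\iota)$, with $f=1+Z$ and $H(0)=0$.

a) Condition (\ref{eq:sym}) reads
$a_{jl}(t_l-t_j)=\lambda_l\Gamma_j-\lambda_j\Gamma_l$. It holds when all $t_j$
are equal and $\Gamma$ is proportional to $\lambda$. Suppose that $A$ is
tridiagonal with all $a_{j,j+1}\ne0$. Then
$\Gamma_j/\lambda_j=\Gamma_l/\lambda_l$ for $|j-l|\ge2$. Since $n\ge5$ this
makes $\Gamma$ proportional to $\lambda$, and then all $t_j$ are equal. So for
this $A$, and hence for generic symmetric $A$, there are no other solutions.

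Rescaling $P$ and $H$ by a common factor we may take $t_j=1$. Replacing $H$ by
$H+\alpha H^2$ and $f$ by $(1+2\alpha H)f$, for suitable $\alpha$, we may take
$\Gamma=0$. The quadratic terms of (\ref{eq:grad}) now say that the quadratic
part of $\omega$ lies in the image of $\Lambda_{S,2}$, where $S=\{1,\ldots,n\}$.
The dimension of the target of this map exceeds that of its domain by
\[
n\binom{n+1}{2}-\binom{n+2}{3}-n^2-\binom{n+1}{2}=\frac{n(n-5)(2n+1)}{6},
\]
and its kernel contains $\big((\lambda\cdot P)^3,0,3(\lambda\cdot P)^2\big)$.

b) By the Face Lemma, (G2) holds on a nonempty Zariski open set of pairs
$(A,B)$ with $A$ symmetric. This set is invariant under
$(A,B)\mapsto(DAD,DB)$ for invertible diagonal $D$, so it contains $(A,\lambda)$
for generic symmetric $A$. Let $\omega'$ belong to the second field. It agrees
with $\omega$ in degrees less than $N_5$. Lemma \ref{lem:red}\,b) gives a
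solution of $\nabla H=f\omega'(\iota)$. The triple
$\big((1+c)H,\ \iota,\ (1+c)f-1\big)$ has defect
$(1+c)f\,(\omega'(\iota)-\omega(\iota))$, which has order $N_5$ in codimension
$5$. Since $n_*(1)+1=5$, the Reconstruction Lemma applies.

c) Let $W=\fC^n/\mathrm{span}(\lambda,a_n)$, and let $b_j'$ be the image of
$a_j\wedge e_j$ in $\Lambda^2W$. We have $b'_n=0$, and $\sum b'_j=0$ because
$A$ is symmetric. So the $b'_j$ span a space of dimension at most $n-2$, which
is less than $\binom{n-2}2\le\dim\Lambda^2W$. As $\lambda_n\ne0$, the vectors
$e_1,\ldots,e_{n-1}$ span $W$. Choose $h,l<n$ such that $e_h\wedge e_l$ is not
in the span of the $b'_j$.

Suppose that $\nabla H=f\omega(\iota)$. Differentiate this equation and
restrict to the $P_n$-axis. There $\omega=\lambda+\iota_na_n$ and
$\partial\omega/\partial I_n=a_n$ both vanish in $W$, while
$d\iota_j=u_j\,dP_j$ for $j<n$. The symmetry of the Hessian of $H$ gives
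\[
\sum_{j<n}u_jb'_j+u_l\,\iota_n^N\,e_h\wedge e_l=0\qquad\mbox{in }\Lambda^2W .
\]
Since $u_l\iota_n^N$ is a nonzero series in $P_n$, this contradicts the choice
of $h$ and $l$. \hfill$\Box$

\section{Generalizations}\label{sec:gens}
Three extensions are left open. The first concerns resonant and nilpotent
linear parts, such as the reversible unfoldings of codimension one in
\cite{hlr}. Their normal forms are no longer given by a single frequency map,
and \cite{llmty} shows that already in $\fR^4$ a change of time may be needed.
The second concerns reversible equivariant systems in which the symmetry
forces multiple eigenvalues. The third concerns elliptic equilibria whose
normalizing transformation diverges. There Theorem \ref{the:threshold} shows
that, up to the threshold, a generic smooth reversible field is orbitally
Hamiltonian modulo a remainder with zero Taylor series. We make no claim about
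that remainder.

\appendix
\section{Convergence of the Normal Form}
The following is a known case of Bruno's convergence theorem \cite{bru}. Its
Hamiltonian counterpart is due to Moser \cite{mos}. We include the majorant
argument because we need it for the particular transformation of Lemma
\ref{lem:nf}.

\begin{lemma}\label{lem:conv}
If $X$ is analytic, $n=2$ and $\nu_1/\nu_2\notin\fR$, then $\varphi$ and
$\omega$ converge.
\end{lemma}

\noindent\textbf{Proof.} Consider a non-resonant term of weight $\mu$ in a
component of $\psi$. The left hand side of (\ref{eq:hom}) multiplies it by
$\delta=\mu\cdot\nu-\nu_0\ne0$, where $\nu_0\in\{0,\pm\nu_1,\pm\nu_2\}$. Since
$\nu_1$ and $\nu_2$ generate a lattice, $1+|\mu|\le C|\delta|$ for some
constant $C$. The operation $\psi\mapsto D\psi\cdot G$ multiplies the same term
by $\sum\mu_j\kappa_j(\omega_j-\lambda_j)$. In particular $D\psi\cdot G$ has no
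resonant terms, so $G$ is the resonant part of $F\circ\varphi$.

For a vector $g$ of series in $(x,y,z)$, let $\hat g(\tau)$ be obtained by
taking absolute values of the coefficients, setting all variables equal to
$\tau$ and adding the components. Let $\prec$ denote coefficientwise
inequality. Put $\hat\psi=\tau v$ and $u=\widehat{\omega-\lambda}$. Then
\[
\tau u\prec\hat F(\tau+\tau v),\qquad
\tau v\prec C\hat F(\tau+\tau v)+Cu\,\tau v .
\]
Hence $v\prec C(1+v)\,\tau^{-1}\hat F(\tau+\tau v)$. The right hand side is
analytic in $(\tau,v)$ and divisible by $\tau$. By the implicit function
theorem the corresponding equation has a convergent solution, and by induction
on the degree this solution majorizes $v$. So $v$ and $u$ converge.
\hfill$\Box$

\end{document}
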